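\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,cite}

\newcommand{\eop}{\hspace*{\fill}\ensuremath{\Box}\par\medskip}

\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}

\begin{document}

\title{A Short Proof of the Classification of \\
       Hamiltonian Multivector Fields \\
       in Multisymplectic Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the classification, due to Forger,
Paufler and R\"omer, of locally Hamiltonian multivector fields on the extended
multiphase space of first order field theory. A cancellation rule in the
Grassmann algebra and the Poincar\'e lemma lead to a normal form for the local
Hamiltonian form, and all the explicit formulas follow from it by one
differentiation.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
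\section{Introduction and Conventions}

In Ref.~\cite{FPR}, Forger, Paufler and R\"omer determined all locally
Hamiltonian multivector fields on extended multiphase space and deduced the
structure of Hamiltonian forms and Poisson forms. Their main theorem rests on
a long calculation: the Lie derivative of the multisymplectic form is expanded
into twelve groups of terms, and the resulting differential equations are
solved one by one. The purpose of this paper is to prove the same theorem, in
all the dimensions and degrees it covers and with all its formulas, without
solving that system. We extract just four short identities from the closedness
condition and then work with a primitive, for which the remaining equations
hold automatically.

The paper is organized as follows. The rest of this section sets up the
notation and states the global form of the result. Section~2 contains the main
theorem and its proof. In Section~3, we recover the canonical decomposition of
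Hamiltonian forms and Poisson forms. Section~4 compares the argument with
earlier work. Two elementary facts about Grassmann algebras are proved in an
appendix. No result of Ref.~\cite{FPR} is assumed.

Let $E$ be a fiber bundle with $N$-dimensional fibers, $N \geqslant 1$, over an
$n$-dimensional manifold~$M$. Its extended multiphase space~\cite{Ki,FPR} is
the vector bundle $\tau : P \to E$ of those $n$-forms on~$E$ which vanish upon
insertion of two vertical vectors. In adapted local coordinates
$(x^\mu,q^i,p_i^\mu,p)$, the multicanonical form and the multisymplectic form
are
\begin{equation} \label{eq:forms}
 \theta~=~p_i^\mu \, dq^i \wedge d^{\,n}x_\mu + p \, d^{\,n}x~, \qquad
 \omega~=~- d\theta~,
\end{equation}
where $d^{\,n}x_{\mu_1 \ldots \mu_k} = i_{\partial_{\mu_k}} \cdots
i_{\partial_{\mu_1}} (dx^1 \wedge \ldots \wedge dx^n)$. We abbreviate
\[
 \partial_\mu = \frac{\partial}{\partial x^\mu}~, \qquad
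 \partial_i = \frac{\partial}{\partial q^i}~, \qquad
 \partial_\mu^i = \frac{\partial}{\partial p_i^\mu}~, \qquad
 \partial_0 = \frac{\partial}{\partial p}~,
\]
and refer to the $p_i^\mu$ and $p$ together as the momenta. In our charts,
$x$ and $q$ each range over an open ball and the momenta are unrestricted.
The words ``vertical'' and ``horizontal'' refer to the projection onto~$M$.
In particular, a form is $l$-horizontal if each of its terms contains at least
$l$ factors~$dx^\mu$, and horizontal if it contains no other differentials.

For $r$-multivector fields we use the conventions
$i_{X_1 \wedge \ldots \wedge X_r} = i_{X_r} \cdots i_{X_1}$ and
$L_X = d \, i_X - (-1)^r i_X d$. One calls $X$ \emph{locally Hamiltonian} if
$i_X \omega$ is closed, \emph{Hamiltonian} if $i_X \omega = df$ for some
$(n-r)$-form~$f$, and \emph{exact Hamiltonian} if $L_X \theta = 0$. The
forms~$f$ arising in this way are the \emph{Hamiltonian forms}. The kernel
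of~$\omega$ consists of the multivectors $\xi$ with $i_\xi \omega = 0$, and a
\emph{Poisson form} is a Hamiltonian form annihilated by all of them.

The scaling vector field $\Sigma = p_i^\mu \partial_\mu^i + p \, \partial_0$
satisfies $i_\Sigma \omega = - \theta$. Hence every $r$-multivector field $X$
obeys
\begin{equation} \label{eq:sigma}
 i_\Sigma \, i_X \omega~=~(-1)^{r-1} \, i_X \theta~, \qquad
 (-1)^{r-1} L_X \theta~=~d \, i_\Sigma \, i_X \omega - i_X \omega~.
\end{equation}
A form or multivector field is \emph{fiberwise polynomial} if its coefficients
are polynomials in the momenta. It then splits uniquely into eigenvectors
of~$L_\Sigma$, its homogeneous components; the eigenvalue is called the
\emph{scaling degree}. This degree is preserved by~$d$, is additive under
contraction, and equals $1$ for $\theta$ and~$\omega$. On polynomials in the
momenta with no constant term, $\Sigma^{-1}$ divides the part of degree~$s$
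by~$s$.

The coordinate independent content of the classification is the following
statement, which combines Theorems~1.3 and~1.4 of Ref.~\cite{FPR}. Its two
parts will be proved at the end of Sections~2 and~3, respectively.

\begin{thm} \label{thm:global}
 Let $0 < r < n$.
 \begin{enumerate}
  \item Every locally Hamiltonian $r$-multivector field is fiberwise
        polynomial up to a term in the kernel of~$\omega$. If $X$ is fiberwise
        polynomial and locally Hamiltonian (Hamiltonian, exact Hamiltonian),
        then so is its component $X_s$ of scaling degree~$s$, and $X_s$ lies
        in the kernel of~$\omega$ unless $-1 \leqslant s \leqslant r-1$.
  \item Every Hamiltonian (Poisson) $(n-r)$-form is the sum of a fiberwise
        polynomial Hamiltonian (Poisson) form and a closed form (a closed
        Poisson form). The homogeneous components of a fiberwise polynomial
        Hamiltonian (Poisson) $(n-r)$-form are Hamiltonian (Poisson), and
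        those of scaling degree greater than $r$ are closed.
 \end{enumerate}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locally Hamiltonian multivector fields}

We work in a fixed chart and label forms by the $dx^\mu$ that they lack.
Introduce symbols $\eta_1,\ldots,\eta_n$ which anticommute with each other and
with the vertical differentials $dq^i$, $dp_i^\mu$, $dp$, and write
\[
 \gamma \wedge d^{\,n}x_{\mu_1 \ldots \mu_k}
 \qquad \mbox{as} \qquad
 \gamma \; \eta_{\mu_k} \cdots \eta_{\mu_1}
\]
whenever $\gamma$ contains no~$dx^\mu$. Juxtaposition will always mean the
product in the Grassmann algebra on all these generators. Let $\Lambda^k$ be
the real span of the products of $k$ of the~$\eta_\mu$, with
$\Lambda^{-1} = 0$. Horizontal $(n-k)$-forms are then the same as
$\Lambda^k$-valued functions, and we collect antisymmetric coefficients into
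such a function by setting
\[
 G^\bullet~=~\frac{1}{k!} \, G^{\mu_1 \ldots \mu_k} \,
             \eta_{\mu_k} \cdots \eta_{\mu_1}~.
\]
In this notation, contraction with $\partial_\mu$ is left multiplication
by~$\eta_\mu$, and exterior multiplication by $dx^\mu$ is the left derivative
$\iota^\mu = \partial/\partial\eta_\mu$. Therefore
\[
 d~=~\delta + \Delta~, \qquad
 \delta~=~dq^i \, \partial_i + dp_i^\mu \, \partial_\mu^i + dp \, \partial_0~,
 \qquad \Delta~=~\iota^\mu \partial_\mu~.
\]
Here $\delta$ is an odd derivation which adds one vertical differential,
while $\Delta$ adds none. With $\pi_i = p_i^\mu \eta_\mu$,
eq.~(\ref{eq:forms}) becomes
\[
 \theta~=~p + dq^i \, \pi_i~, \qquad
 \omega~=~- \delta\theta~=~- dp + dq^i \, \delta\pi_i~.
\]
We shall repeatedly use the \emph{cancellation rule} of
Proposition~\ref{prp:algebra}: if $G \in \Lambda^k$ with $k < n$ and
$\eta_\mu G = 0$ for all~$\mu$, then $G = 0$.

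We first identify the coefficients in terms of which the theorem is stated.

\begin{prp} \label{prp:standard}
 For $0 < r \leqslant n$, every $r$-multivector field has a unique local
 representation
 \begin{equation} \label{eq:standard}
  \begin{split}
   X~=~&\Bigl( \frac{1}{r!} \bigl( X^{\mu_1 \ldots \mu_r} \partial_{\mu_1}
         + X_i^{\mu_1 \ldots \mu_r} \partial_{\mu_1}^i \bigr) \\
       &+ \frac{1}{(r-1)!} \bigl( X^{i,\mu_2 \ldots \mu_r} \partial_i
         + \tilde{X}^{\mu_2 \ldots \mu_r} \partial_0 \bigr) \Bigr)
        \wedge \partial_{\mu_2} \wedge \ldots \wedge \partial_{\mu_r}
        \, + \, \xi
  \end{split}
 \end{equation}
 with coefficients antisymmetric in the Greek indices and $i_\xi \omega = 0$.
 One has
 \begin{equation} \label{eq:contraction}
  i_X \omega~=~- \omega A + \delta\pi_i \, B^i + dq^i \, C_i + D~,
 \end{equation}
 where
 \begin{equation} \label{eq:ABCD}
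  A = (-1)^{r-1} X^\bullet~, \quad B^i = X^{i,\bullet}~, \quad
  C_i = (-1)^r X_i^\bullet~, \quad D = - \tilde{X}^\bullet~.
 \end{equation}
\end{prp}
\textbf{Proof.}~~The contractions of $\omega$ with $\partial_i$,
$\partial_\mu^i$ and $\partial_0$ are $\delta\pi_i$, $\eta_\mu \, dq^i$
and~$-1$. So eq.~(\ref{eq:standard}) implies eqs~(\ref{eq:contraction})
and~(\ref{eq:ABCD}). Contracting $\omega$ with two vertical coordinate vectors
gives $0$ or $\pm\eta_\mu$, and with three gives~$0$. Hence for arbitrary~$X$,
the form $i_X \omega$ has the shape~(\ref{eq:contraction}), with $A,C_i$
valued in $\Lambda^r$ and $B^i,D$ in~$\Lambda^{r-1}$. Defining the
coefficients by eq.~(\ref{eq:ABCD}) leaves a remainder $\xi$ in the kernel.
Finally, $A$, $\eta_\mu B^i$, $C_i$ and $D$ can be read off from
$i_X \omega$, and $B^i$ is then determined by cancellation.
\eop

The main result is Theorem~2.4 of Ref.~\cite{FPR}.

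\begin{thm} \label{thm:main}
 Let $0 < r < n$. An $r$-multivector field $X$ on~$P$ is locally Hamiltonian
 precisely when, in each chart, its coefficients have the following three
 properties.
 \begin{enumerate}
  \item The $X^{\mu_1 \ldots \mu_r}$ are functions of $x$ alone if $N > 1$,
        and of $(x,q)$ alone if $N = 1$.
  \item There are functions
        $Y_{s-1}^{i_1 \ldots i_s,\mu_{s+1} \ldots \mu_r}$ of $(x,q)$,
        antisymmetric in the Latin and in the Greek indices, such that
        \begin{equation} \label{eq:main2}
         X^{i,\mu_2 \ldots \mu_r}
         = \sum_{s=1}^r \sum_\sigma \frac{(-1)^\sigma}{(s-1)! \, (r-s)!} \,
           p_{i_2}^{\mu_{\sigma(2)}} \cdots p_{i_s}^{\mu_{\sigma(s)}} \,
           Y_{s-1}^{i i_2 \ldots i_s,\mu_{\sigma(s+1)} \ldots \mu_{\sigma(r)}},
        \end{equation}
        where $\sigma$ runs over the permutations of $\{2,\ldots,r\}$.
  \item There are antisymmetric functions $X_-^{\mu_1 \ldots \mu_r}$ of
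        $(x,q)$ such that
        \begin{equation} \label{eq:main3a}
         \begin{split}
          X_i^{\mu_1 \ldots \mu_r}~=~
          &- p \, \partial_i X^{\mu_1 \ldots \mu_r}
           + \partial_i X_-^{\mu_1 \ldots \mu_r} \\
          &+ p_i^\nu \, \partial_\nu X^{\mu_1 \ldots \mu_r}
           - \sum_{s=1}^r p_i^{\mu_s} \, \partial_\nu
             X^{\mu_1 \ldots \mu_{s-1} \nu \mu_{s+1} \ldots \mu_r} \\
          &- \Sigma^{-1} \Bigl( \, \sum_{s=1}^r (-1)^{s-1} p_j^{\mu_s} \,
             \partial_i X^{j,\mu_1 \ldots \mu_{s-1} \mu_{s+1} \ldots \mu_r}
             \Bigr)~,
         \end{split}
        \end{equation}
        \begin{equation} \label{eq:main3b}
         \begin{split}
          \tilde{X}^{\mu_2 \ldots \mu_r}~=~
          &(-1)^r \, p \, \partial_\nu X^{\mu_2 \ldots \mu_r \nu}
           - (-1)^r \, \partial_\nu X_-^{\mu_2 \ldots \mu_r \nu} \\
          &- \Sigma^{-1} \Bigl( p_i^\nu \, \partial_\nu
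             X^{i,\mu_2 \ldots \mu_r}
             - \sum_{s=2}^r p_i^{\mu_s} \, \partial_\nu
             X^{i,\mu_2 \ldots \mu_{s-1} \nu \mu_{s+1} \ldots \mu_r} \Bigr)~.
         \end{split}
        \end{equation}
 \end{enumerate}
 It is exact Hamiltonian precisely when, moreover, the
 $X^{i,\mu_2 \ldots \mu_r}$ are functions of $(x,q)$ alone and property~3
 holds with $X_-^{\mu_1 \ldots \mu_r} = 0$.
\end{thm}

The polynomials in eq.~(\ref{eq:main2}) have a simple origin. Call a
$\Lambda^k$-valued function $F$ a \emph{$\pi$-polynomial} if
\begin{equation} \label{eq:pipol}
 F~=~\sum_{s=0}^k F_s~, \qquad
 F_s~=~\frac{1}{s!} \, G^{i_1 \ldots i_s} \, \pi_{i_s} \cdots \pi_{i_1}~,
\end{equation}
where the $G^{i_1 \ldots i_s}$ are $\Lambda^{k-s}$-valued functions of $(x,q)$.
Since the $\pi_i$ anticommute, we may and shall take these coefficients to be
antisymmetric. Differentiation then gives $\partial_\mu^i F = \eta_\mu F^i$,
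with
\begin{equation} \label{eq:pider}
 F^i~=~(-1)^{k-1} \sum_{s=1}^k \frac{1}{(s-1)!} \,
       G^{i i_2 \ldots i_s} \, \pi_{i_s} \cdots \pi_{i_2}~.
\end{equation}
Below the top degree, this divisibility of the derivatives characterizes
$\pi$-polynomials, because the quotients $F^i$ inherit it.

\begin{prp} \label{prp:polynomial}
 Let $0 \leqslant k < n$, and let $F$ and $F^1,\ldots,F^N$ be smooth functions
 of $(x^\mu,q^i,p_i^\mu)$ with values in $\Lambda^k$ and $\Lambda^{k-1}$,
 respectively. If $\partial_\mu^i F = \eta_\mu F^i$ for all $i$ and~$\mu$,
 then $F$ is a $\pi$-polynomial.
\end{prp}
\textbf{Proof.}~~We use induction on~$k$. For $k = 0$, the hypothesis says that
$F$ depends only on $(x,q)$. Let $k > 0$. For constant
$v = v^\mu \eta_\mu \in \Lambda^1$, put $\partial_v^i = v^\mu \partial_\mu^i$,
so that $\partial_v^i F = v F^i$. For all $v,w \in \Lambda^1$,
\[
 w \, v \, \partial_v^j F^i~=~- \, v \, \partial_v^j \partial_w^i F~
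 =~- \, v \, v \, \partial_w^i F^j~=~0~.
\]
Since $k < n$, we may cancel $w$ to get $v \, \partial_v^j F^i = 0$. The
division rule of Proposition~\ref{prp:algebra} now provides smooth $F^{ij}$
with $\partial_v^j F^i = v F^{ij}$. By induction, each $F^i$ is a
$\pi$-polynomial, and hence so is $\Sigma F = \pi_i F^i$. Integration along
rays in the momenta gives
\begin{equation} \label{eq:euler}
 F~=~F_0 + \Sigma^{-1} (\pi_i F^i)~,
\end{equation}
where $F_0$ is the value at zero momenta. This is a $\pi$-polynomial.
\eop

Next, call a $\Lambda^r$-valued function $A$ \emph{admissible} if it depends
only on $x$ when $N > 1$ and only on $(x,q)$ when $N = 1$. In both cases
$dq^i \, \pi_i \, \delta A = 0$, so that
$\theta \, \delta A = p \, dq^i \, \partial_i A$. For admissible $A$ and any
$\pi$-polynomial~$F$, we therefore have
\begin{align}
 d(\theta A)~&=~- \omega A
   + dq^i \bigl( p \, \partial_i A - \Delta(\pi_i A) \bigr) + p \, \Delta A~,
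 \label{eq:dA} \\
 dF~&=~\delta\pi_i \, F^i + dq^i \, \partial_i F + \Delta F~.
 \label{eq:dF}
\end{align}
Both expressions have the shape~(\ref{eq:contraction}). The central step is to
show that their sums exhaust the closed forms of that shape.

\begin{prp} \label{prp:normal}
 Let $0 < r < n$. An $r$-multivector field $X$ is locally Hamiltonian if and
 only if, in each chart,
 \begin{equation} \label{eq:normal}
  i_X \omega~=~d \, (\theta A + F)
 \end{equation}
 with $A$ admissible and $F$ a $\Lambda^r$-valued $\pi$-polynomial.
\end{prp}
\textbf{Proof.}~~Sufficiency is clear. Conversely, assume that the
form~(\ref{eq:contraction}),
\[
 \alpha~=~i_X \omega~=~dp \, A
   + dp_i^\mu \bigl( dq^i \, \eta_\mu A + \eta_\mu B^i \bigr)
   + dq^i \, C_i + D~,
\]
is closed.

We first show that $A$ is admissible. No term of~$\alpha$, and hence none
of~$\Delta\alpha$, contains two momentum differentials or two $dq$'s. The
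terms of this kind in $\delta\alpha$ must therefore vanish. The coefficients of
\[
 dp \, dp_i^\mu \, dq^i~, \qquad dp \, dp_i^\mu~, \qquad
 dp_i^\nu \, dp_i^\mu \, dq^i~, \qquad dq^j \, dp_i^\mu \, dq^i
\]
(with $j \neq i$ and no sum over~$i$) give, in this order,
\begin{equation} \label{eq:four}
 \eta_\mu \, \partial_0 A = 0~, \quad
 \partial_\mu^i A = \eta_\mu \, \partial_0 B^i~, \quad
 \eta_\mu \, \partial_\nu^i A = \eta_\nu \, \partial_\mu^i A~, \quad
 \eta_\mu \, \partial_j A = 0~.
\end{equation}
By cancellation, the first identity gives $\partial_0 A = 0$. Inserting the
second into the third gives $2 \, \eta_\mu \eta_\nu \, \partial_0 B^i = 0$.
Cancelling twice, we find $\partial_0 B^i = 0$, and hence
$\partial_\mu^i A = 0$. If $N > 1$, every $j$ admits some $i \neq j$, so the
fourth identity gives $\partial_j A = 0$. Thus $A$ is admissible.

Now subtract eq.~(\ref{eq:dA}). This leaves a closed form
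\[
 \beta~=~\alpha - d(\theta A)~
 =~dp_i^\mu \, \eta_\mu B^i + dq^i \, C_i' + D'
\]
with $C_i'$ and $D'$ horizontal. The part of $d\beta = 0$ with two vertical
differentials reads $\delta(\beta - D') = 0$. So $\beta - D'$ is a closed
$\Lambda^r$-valued one-form in the variables $(q^i,p_i^\mu,p)$, depending
smoothly on the parameter~$x$. By the Poincar\'e lemma, it equals $\delta F$
for a smooth $\Lambda^r$-valued function~$F$. The form $\beta - dF$ is closed
and horizontal, so its coefficients depend only on~$x$. Being a closed form of
degree $n-r+1 > 0$ on a ball, it has a primitive there. Adding this primitive
to~$F$, we obtain $\beta = dF$.

Comparison of the terms in $dp$ and $dp_i^\mu$ yields $\partial_0 F = 0$ and
$\partial_\mu^i F = \eta_\mu B^i$. By Proposition~\ref{prp:polynomial}, $F$ is
a $\pi$-polynomial.
\eop

It remains to write eq.~(\ref{eq:normal}) in components.

\medskip\noindent
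\textbf{Proof of Theorem~\ref{thm:main}.}~~By eqs~(\ref{eq:dA}), (\ref{eq:dF})
and the uniqueness in Proposition~\ref{prp:standard}, eq.~(\ref{eq:normal})
holds if and only if its $A$ is that of eq.~(\ref{eq:ABCD}) and
\begin{equation} \label{eq:hamilton}
 B^i = F^i~, \qquad
 C_i = \partial_i (pA + F) - \Delta(\pi_i A)~, \qquad
 D = \Delta (pA + F)~.
\end{equation}
Admissibility of $A$ is property~1. Name the coefficients of $F$ in
eq.~(\ref{eq:pipol}) by
\[
 F_0~=~(-1)^r X_-^\bullet~, \qquad
 G^{i_1 \ldots i_s}~=~(-1)^{r-1} \, Y_{s-1}^{i_1 \ldots i_s,\bullet}
 \quad (s \geqslant 1)~.
\]
By eq.~(\ref{eq:pider}), the relation $B^i = F^i$ is then
eq.~(\ref{eq:main2}) contracted with
$\eta_{\mu_r} \cdots \eta_{\mu_2}/(r-1)!$, that is, property~2. Given this,
eq.~(\ref{eq:euler}) turns the other two relations into
\begin{align*}
 X_i^\bullet~&=~- p \, \partial_i X^\bullet + \partial_i X_-^\bullet
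   + \Delta(\pi_i X^\bullet)
   - \Sigma^{-1} \bigl( (\partial_i X^{j,\bullet}) \, \pi_j \bigr)~, \\
 \tilde{X}^\bullet~&=~(-1)^r \, p \, \Delta X^\bullet
   - (-1)^r \Delta X_-^\bullet - \Sigma^{-1} \Delta(\pi_i X^{i,\bullet})~.
\end{align*}
These are eqs~(\ref{eq:main3a}) and~(\ref{eq:main3b}), term by term. Indeed,
for any $\Lambda^k$-valued function~$G$,
\begin{align*}
 (\Delta G)^{\mu_2 \ldots \mu_k}~
 &=~\partial_\nu G^{\mu_2 \ldots \mu_k \nu}~, \\
 (G \pi_i)^{\mu_1 \ldots \mu_{k+1}}~
 &=~\sum_{s=1}^{k+1} (-1)^{s-1} p_i^{\mu_s} \,
    G^{\mu_1 \ldots \mu_{s-1} \mu_{s+1} \ldots \mu_{k+1}}~, \\
 \bigl( \Delta(\pi_i G) \bigr)^{\mu_1 \ldots \mu_k}~
 &=~p_i^\nu \, \partial_\nu G^{\mu_1 \ldots \mu_k}
    - \sum_{s=1}^k p_i^{\mu_s} \, \partial_\nu
    G^{\mu_1 \ldots \mu_{s-1} \nu \mu_{s+1} \ldots \mu_k}~,
\end{align*}
where the last rule follows from the other two and $\pi_i G = (-1)^k G \pi_i$.
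So the first assertion is equivalent to Proposition~\ref{prp:normal}.

For the second, eq.~(\ref{eq:sigma}) shows that exact Hamiltonian multivector
fields are locally Hamiltonian, so we may assume eq.~(\ref{eq:normal}). Since
$\theta A$ has scaling degree~$1$ and $F_s$ has scaling degree~$s$,
eq.~(\ref{eq:sigma}) becomes
\[
 (-1)^{r-1} L_X \theta~=~(L_\Sigma - 1) \, i_X \omega~
 =~\sum_{s=0}^r \, (s-1) \, dF_s~.
\]
The summands have different scaling degrees. Hence $L_X \theta = 0$ if and
only if $dF_s = 0$ for all $s \neq 1$, that is, if and only if
eq.~(\ref{eq:normal}) holds with $F$ replaced by~$F_1$. Finally, $F = F_1$
says precisely that the $B^i = F^i$ are independent of the momenta and that
$X_-^\bullet = 0$.
\eop

\noindent
\textbf{Proof of Theorem~\ref{thm:global}, part 1.}~~Let $X$ be locally
Hamiltonian and $\alpha = i_X \omega$. By Theorem~\ref{thm:main}, the local
field $X - \xi$ in eq.~(\ref{eq:standard}) is fiberwise polynomial. Gluing
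these fields with a partition of unity on~$E$ gives a fiberwise polynomial
field whose contraction with $\omega$ is still~$\alpha$.

By eq.~(\ref{eq:normal}), $\alpha = \alpha_0 + \ldots + \alpha_r$ with
$\alpha_s$ closed and of scaling degree~$s$. If $X$ is fiberwise polynomial,
then $i_{X_{s-1}} \omega = \alpha_s$ for $0 \leqslant s \leqslant r$, and the
other components of $X$ lie in the kernel. In particular, all components are
locally Hamiltonian. Cartan's formula gives
\begin{equation} \label{eq:cartan}
 s \, \alpha_s~=~d \, i_\Sigma \alpha_s~,
\end{equation}
so $\alpha_1,\ldots,\alpha_r$ are always exact, and $\alpha_0$ is exact if
$\alpha$ is. Lastly, the $L_{X_s} \theta$ are the homogeneous components of
$L_X \theta$ and vanish when it does.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hamiltonian forms and Poisson forms}

For completeness, we also derive the canonical decomposition, Theorem~3.8 of
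Ref.~\cite{FPR}. Here we follow the idea used there, which is to combine
scaling degree with restriction to the zero section $z : E \to P$.

\begin{thm} \label{thm:canonical}
 Let $0 < r < n$, let $f$ be a Hamiltonian $(n-r)$-form, and let $X$ be any
 fiberwise polynomial multivector field with $i_X \omega = df$. There is a
 unique decomposition
 \[
  f~=~\tau^* f_0 + \sum_{s=1}^r f_s + f_c~, \qquad
  f_s~=~\frac{(-1)^{r-1}}{s} \, i_{X_{s-1}} \theta~,
 \]
 in which $f_0$ is a form on~$E$ and $f_c$ is closed with $z^* f_c = 0$. It
 does not depend on~$X$, and $df_0$ is $(n-r)$-horizontal. The form $f$ is
 Poisson if and only if $f_0$ is $(n-r-1)$-horizontal and $f_c$ vanishes on
 the kernel of~$\omega$.
\end{thm}
\textbf{Proof.}~~Such an $X$ exists by part~1 of Theorem~\ref{thm:global}.
Write $df = \alpha_0 + \ldots + \alpha_r$ as above. For $s \geqslant 1$,
eq.~(\ref{eq:sigma}) gives $f_s = i_\Sigma \alpha_s / s$, which is independent
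of~$X$, and eq.~(\ref{eq:cartan}) gives $df_s = \alpha_s$. The operation
$\tau^* z^*$ sets the momenta and their differentials to zero, so on fiberwise
polynomial forms it selects the component of scaling degree~$0$. Thus
$z^* f_c = 0$ holds if and only if $f_0 = z^* f$. With this choice,
$\tau^* df_0 = \alpha_0$, and the remainder $f_c$ is closed. By
eq.~(\ref{eq:contraction}), no term of $\alpha_0$ contains two $dq$'s, so
$df_0$ is $(n-r)$-horizontal.

Any contraction of $\omega$ with a multivector field vanishes on the kernel
of~$\omega$. This applies to $f_1,\ldots,f_r$. It also applies to
$\tau^* f_0$ when $f_0$ is $(n-r-1)$-horizontal, since $\tau^* f_0$ then has
the shape~(\ref{eq:contraction}) with $A = B^i = 0$ and $r+1$ in place of~$r$.
For such~$f_0$, therefore, $f$ vanishes on the kernel if and only if $f_c$
does. Finally, if $f$ is Poisson, it is annihilated by the bivectors
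$\partial_i \wedge \partial_j$, which lie in the kernel, and so $f_0 = z^* f$
is $(n-r-1)$-horizontal.
\eop

\noindent
\textbf{Proof of Theorem~\ref{thm:global}, part 2.}~~The required splitting is
$f = (f - f_c) + f_c$. If $f$ is fiberwise polynomial, its component of
scaling degree~$s$ has differential $i_{X_{s-1}} \omega$, so it is
Hamiltonian, and closed for $s > r$. As $\omega$ is homogeneous and has
constant coefficients, its kernel is locally spanned by constant multivector
fields that are homogeneous with respect to scaling degree. If these
annihilate~$f$, they annihilate each of its components.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Outlook}

Theorems~\ref{thm:global}, \ref{thm:main} and~\ref{thm:canonical} are those of
Forger, Paufler and R\"omer, as is the use of scaling degree. Local expressions
for Poisson forms, containing the terms of $\theta A + F$, also appear in
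Section~3 of Ref.~\cite{FPR}, as a consequence of the classification. We have
reversed this order, and the proof becomes simpler in four places. First, the
identities~(\ref{eq:four}) settle the dependence of $X^{\mu_1 \ldots \mu_r}$ on
the momenta at once, with no choice of complementary index sets and no separate
treatment of $N = 1$, $r = n-1$. Second, the antisymmetric polynomials come
from the one-line identity in the proof of Proposition~\ref{prp:polynomial},
and their antisymmetry needs no verification. Third, the seven differential
equations for $X_i^{\mu_1 \ldots \mu_r}$ and $\tilde{X}^{\mu_2 \ldots \mu_r}$
are neither integrated nor checked for compatibility, since
eq.~(\ref{eq:hamilton}) gives these coefficients as derivatives. Fourth, the
exact case requires no coordinate expansion of~$L_X \theta$.

Several ingredients have been used before. Writing forms as functions of odd
variables, so that the exterior derivative on $M$ becomes~$\Delta$, is familiar
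from the antibracket formalism~\cite{Wi}. On horizontal forms, our product is,
up to ordering conventions, the co-exterior product of Kanatchikov~\cite{Ka}.
The conclusion of Proposition~\ref{prp:polynomial} is his description of the
horizontal Hamiltonian forms of the polysymplectic formalism, stated in
Ref.~\cite{Ka} and discussed in components by Paufler~\cite{Pa}. What we have
added is its inductive proof and the reduction of the general case to it by
subtracting~$d(\theta A)$. Among later works, Forger and Salles~\cite{FS}
state the case $r = 1$ together with its Hamiltonian form and refer to the
multivector theorem for the proof, while de~Le\'on, Izquierdo-L\'opez and
Lainz~\cite{LIL} describe Hamiltonian $(n-1)$-forms by prolonging the Lie
algebra that stabilizes~$\omega$. For general~$r$, we know of no earlier proof
other than that of Ref.~\cite{FPR}.

The hypothesis $r < n$ enters the proof of Theorem~\ref{thm:main} only through
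the cancellation rule. The failure of that rule in $\Lambda^n$ accounts for the
different behavior at $r = n$, where eq.~(\ref{eq:contraction}) represents an
arbitrary one-form and every function is Hamiltonian. We have not examined
whether a similar reduction works for the multiphase spaces of higher order
field theories.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix}

The following two rules are standard. We prove them with the usual homotopy of
the Koszul complex.

\begin{prp} \label{prp:algebra}
 Let $0 \leqslant k < n$.
 \begin{enumerate}
  \item (Cancellation.) If $G \in \Lambda^k$ and $\eta_\mu G = 0$ for
        all~$\mu$, then $G = 0$.
  \item (Division.) If $T : \Lambda^1 \to \Lambda^k$ is linear and
        $v \, T(v) = 0$ for all~$v$, then
        \[
         T(v)~=~v \, G \qquad \mbox{with} \qquad
         G~=~\frac{1}{n-k+1} \; \iota^\mu \, T(\eta_\mu)~.
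        \]
        In particular, $G$ is smooth in any parameters in which $T$ is.
 \end{enumerate}
\end{prp}
\textbf{Proof.}~~For $G \in \Lambda^k$, the Leibniz rule gives
\[
 \iota^\mu (\eta_\mu G)~=~n \, G - \eta_\mu \, \iota^\mu G~=~(n-k) \, G~,
\]
which proves the first claim. For the second, polarization gives
$\eta_\mu T(v) + v \, T(\eta_\mu) = 0$. Applying $\iota^\mu$ and summing
over~$\mu$, we obtain
$(n-k) \, T(v) + T(v) - v \, \iota^\mu T(\eta_\mu) = 0$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{9}

\bibitem{FPR} M.~Forger, C.~Paufler and H.~R\"omer:
\emph{Hamiltonian Multivector Fields and Poisson Forms in Multisymplectic
Field Theory}, J.~Math.\ Phys.\ \textbf{46} (2005); arXiv:math-ph/0407057.
Theorem numbers refer to the arXiv version of July 2004.

\bibitem{Ki} J.~Kijowski:
\emph{A Finite-dimensional Canonical Formalism in the Classical Field Theory},
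Commun.\ Math.\ Phys.\ \textbf{30} (1973) 99--128.

\bibitem{Wi} E.~Witten:
\emph{A Note on the Antibracket Formalism},
Mod.\ Phys.\ Lett.\ A \textbf{5} (1990) 487.

\bibitem{Ka} I.~V.~Kanatchikov:
\emph{On Field Theoretic Generalizations of a Poisson Algebra},
Rep.\ Math.\ Phys.\ \textbf{40} (1997) 225--234; arXiv:hep-th/9710069.

\bibitem{Pa} C.~Paufler:
\emph{A Vertical Exterior Derivative in Multisymplectic Geometry and a Graded
Poisson Bracket for Nontrivial Geometries},
Rep.\ Math.\ Phys.\ \textbf{47} (2001); arXiv:math-ph/0002032.

\bibitem{FS} M.~Forger and M.~O.~Salles:
\emph{Hamiltonian Vector Fields on Multiphase Spaces of Classical Field
Theory}, arXiv:1010.0337.

\bibitem{LIL} M.~de~Le\'on, R.~Izquierdo-L\'opez and M.~Lainz:
\emph{The Spencer Cohomology and Integrability of Multisymplectic Structures},
arXiv:2607.05267.

\end{thebibliography}

\end{document}
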